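\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym,chngcntr}
\counterwithout{paragraph}{subsubsection}
\counterwithin{paragraph}{section}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\remark}{\medskip\noindent\textbf{Remark: }}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{On the lattice difference problem for Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be a lattice in $\C^n$, $n\geq 4$, on which the symplectic form is not proportional to an integral form. We construct Lagrangian tori in $\C^n$ with arbitrarily large displacement energy and minimal holomorphic disk area, no two points of which differ by an element of $\Lambda$. Thus the symplectic analogue of Blichfeldt's theorem fails for almost every lattice, and the torus $\C^n/\Lambda$ contains displaceable Lagrangians of unbounded displacement energy. For the remaining lattices we show that no bound in terms of the covolume exists. Viterbo's question on rational Lagrangians and the Gaussian lattice is left open.
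\end{abstract}

\section{Introduction}

\paragraph{Background.} Let $\Lambda$ be a lattice in $(\C^n,\omega=\sum dx_j\wedge dy_j)$, of covolume $\vol(\Lambda)$. Call a subset $X\subset\C^n$ \emph{$\Lambda$-free} if
\[ X\cap (X+v)=\emptyset \qquad \mbox{for all } v\in\Lambda\setminus\{0\}.\]
Blichfeldt's theorem says that a measurable $\Lambda$-free set has volume at most $\vol(\Lambda)$. The lattice difference problem asks whether the \emph{symplectic} size of a closed $\Lambda$-free Lagrangian submanifold $K$ is bounded as well. For $n=1$ it is, since the disk enclosed by a $\Lambda$-free circle is again $\Lambda$-free.

The problem goes back to Viterbo, see~\cite[Section 1.2.1]{ACLS}. In his formulation $\Lambda=\Z^n+i\Z^n$, the Lagrangian is rational, meaning that $\omega(\pi_2(\C^n,K))=\tau_K\Z$ with $\tau_K>0$, and its size is $\tau_K$. Atallah, Chass\'e, Leclercq and Shelukhin~\cite{ACLS} proved the bound $\tau_K\leq 2$ under the additional hypothesis that $K$ lies in $\{\min_j|y_j|\leq 1\}$. See also~\cite{BC} for rationality constants in cotangent bundles of tori. For a closely related conjecture, the authors of~\cite{ACLS} propose to include irrational Lagrangians by replacing $\tau_K$ with the least area of a holomorphic disk. We follow this proposal and use Chekanov's invariant $\hbar(K)$, recalled in Section~\ref{sec:geo}. It is at most the displacement energy $e(K)$, and it is at least $\tau_K$ when $K$ is rational. The problem is then whether
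\[ \beta(\Lambda):=\sup\{\,\hbar(K)\mid K\subset\C^n \mbox{ is a closed $\Lambda$-free Lagrangian}\,\}\]
is finite.

Lower bounds for $\beta(\Lambda)$ follow from symplectic embeddings of balls and polydisks into $\C^n/\Lambda$, see~\cite{BuS},~\cite{Jiang},~\cite{LMS},~\cite{EV}. Such embeddings preserve volume, so the bounds obtained from them never exceed a dimensional constant times $\vol(\Lambda)^{1/n}$. This is the order of magnitude that the analogy with Blichfeldt's theorem predicts.

\paragraph{The present work.} We show that for $n\geq4$ the prediction is wrong. A lattice is \emph{rational} if $\omega(\Lambda,\Lambda)\subset d\Z$ for some real $d>0$, and \emph{irrational} otherwise. A rational lattice has a type $(d_1,\dots,d_n)$, recalled in Section~\ref{sec:arith}. We write
\[ T(a_1,\dots,a_n):=\{z\in\C^n\mid \pi|z_j|^2=a_j \mbox{ for all } j\}\]
for product tori. The following is our main theorem. A more detailed version is Corollary~\ref{coro:main} in Section~\ref{sec:sep}.

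\begin{theorem}
\label{thm:intro}
Let $n\geq 4$ and let $\Lambda\subset\C^n$ be a lattice.
\begin{itemize}
\item[(i)] If $\Lambda$ is irrational, then $\beta(\Lambda)=\infty$. In fact every torus $T(a_1,\dots,a_n)$ for which the differences $a_i-a_j$ generate a dense subgroup of $\R$ is Hamiltonian isotopic to a $\Lambda$-free torus.
\item[(ii)] If $\Lambda$ is rational of type $(d_1,\dots,d_n)$, then
\[ \beta(\Lambda)\geq c\,(d_{n-2}d_{n-1}d_n)^{1/3}\geq c\,(d_n/d_1)^{1/(3n)}\,\vol(\Lambda)^{1/n},\]
where $c>0$ is an absolute constant.
\end{itemize}
\end{theorem}

\remark Almost every lattice is irrational. An example is $(\Z+i\Z)^{n-1}\times(\Z+i\alpha\Z)$ with $\alpha\notin\Q$, which can be arbitrarily close to the Gaussian lattice. Almost every product torus, however large, satisfies the hypothesis in (i).

\remark The theorem does not answer Viterbo's question in its original form. Part (ii) does not decide whether $\beta(\Lambda)$ is finite for an individual rational lattice. Moreover our tori have small periods, although these are not represented by holomorphic disks for a suitable almost complex structure. The theorem does show that a positive answer must use the rationality of the lattice or of the Lagrangian in an essential way. We have no result for $n=2,3$.

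\remark The proof combines two known ideas. One is Chekanov's discovery~\cite{Ch1} that distinct product tori in $\C^3$ can be Hamiltonian isotopic. It was localized by Chekanov and Schlenk~\cite{CS}, and used by Bro\'ci\'c and Shelukhin~\cite{BS} to disprove Lagrangian Poincar\'e recurrence. The other is the observation of Polterovich, developed by Guth~\cite{Guth}, that a large set can be wrapped around a symplectic two-torus of small area. The wrapping of balls used there needs a large volume in the complementary directions. Lemma~\ref{lem:sep} replaces this volume by a long chain of disjoint Hamiltonian images, which Chekanov's tori provide inside a fixed ball.

\section{Arithmetic framework}
\label{sec:arith}

This section collects elementary facts on a lattice $\Lambda$ in a symplectic vector space $(V,\omega)$ of dimension $2m$. Covolumes are taken with respect to $\omega^m/m!$. The aim is to split an irrational lattice into a very small plane and a very sparse quotient.

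\paragraph{Rational lattices.} By the Frobenius normal form, a rational lattice has a basis $e_1,f_1,\dots,e_m,f_m$ with
\[ \omega(e_i,e_j)=\omega(f_i,f_j)=0,\qquad \omega(e_i,f_j)=d_i\delta_{ij},\]
where the $d_i$ are positive real numbers and each $d_{i+1}/d_i$ is an integer. The sequence $(d_1,\dots,d_m)$ is the \emph{type} of $\Lambda$. It determines $\Lambda$ up to a linear symplectic map, and $\vol(\Lambda)=d_1\cdots d_m$.

\paragraph{Small planes.} We call a pair $e,f\in\Lambda$ \emph{primitive} if it is part of a basis of $\Lambda$.

\begin{lemma}
\label{lem:small}
If $\Lambda$ is irrational, then for every $\epsilon>0$ there is a primitive pair with $0<\omega(e,f)<\epsilon$.
\end{lemma}

\proof Suppose that the nonzero values of $\omega$ on $\Lambda\times\Lambda$ are bounded away from zero. For $e\neq0$ the group $\omega(e,\Lambda)$ is then discrete and nonzero, so it spans a one-dimensional $\Q$-subspace $q(e)\subset\R$. If $\omega(e,f)\neq 0$, then $q(e)=q(f)$. Given nonzero $e,e'\in\Lambda$, some $f\in\Lambda$ pairs nontrivially with both. Hence $q(e)$ does not depend on $e$. The values of $\omega$ therefore generate a finitely generated subgroup of a single $\Q$-line. Such a group is cyclic, contrary to irrationality.

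So some pair satisfies $0<|\omega(e,f)|<\epsilon$. A basis of $\Lambda\cap(\R e+\R f)$ is a primitive pair, and passing to it divides $\omega(e,f)$ by a nonzero integer. Exchanging the two vectors corrects the sign if necessary.\qed

\paragraph{Splittings.} Let $E\subset V$ be a symplectic subspace spanned by $\Lambda_E:=\Lambda\cap E$, and let $W$ be its symplectic orthogonal. Then $V=W\times E$. The image $\Lambda^W$ of $\Lambda$ under the projection to $W$ is a lattice, and
\begin{equation}
\label{eq:vol}
\vol(\Lambda)=\vol(\Lambda_E)\,\vol(\Lambda^W).
\end{equation}
Both assertions follow by extending a basis of $\Lambda_E$ to a basis of $\Lambda$. If $E$ is spanned by a primitive pair $e,f$, then $\vol(\Lambda_E)=|\omega(e,f)|$.

The next lemma is of a familiar kind, compare~\cite{BuS} and~\cite{Jiang}.

\begin{lemma}
\label{lem:reduce}
For any lattice $\Lambda\subset V$ there is a linear symplectic identification $V\cong\C^m$ under which
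\[ |v|^2\geq 2^{1-m}\,\vol(\Lambda)^{1/m}\qquad\mbox{for all } v\in\Lambda\setminus\{0\}.\]
\end{lemma}

\proof After scaling we may assume $\vol(\Lambda)=1$. For $m=1$ we identify $\Lambda$ with $\Z+i\Z$.

Let $m\geq2$. There is a primitive pair with $0<\omega(e,f)\leq 1$. For irrational $\Lambda$ this is Lemma~\ref{lem:small}, and for rational $\Lambda$ it follows from $d_1^m\leq d_1\cdots d_m=1$. Let $g$ be a third vector in a basis containing $e$ and $f$. Choose $k\in\Z$ with $1\leq\omega(e,g+kf)\leq2$. The pair $e,g+kf$ is primitive, and we let $E$ be its span. Then $\vol(\Lambda_E)\geq 1$, and $\vol(\Lambda^W)\geq1/2$ by~\eqref{eq:vol}.

By induction we can identify $E\cong\C$ and $W\cong\C^{m-1}$ so that nonzero vectors of $\Lambda_E$ have squared length at least $1$, and those of $\Lambda^W$ at least $2^{2-m}/2$. A nonzero vector of $\Lambda$ either lies in $\Lambda_E$ or projects orthogonally to a nonzero vector of $\Lambda^W$. The estimate holds in both cases.\qed

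\begin{lemma}
\label{lem:split}
Let $\Lambda$ be irrational and let $R>0$. There are a splitting $V=W\times E$ as above with $\dim E=2$, and a linear symplectic identification $W\cong\C^{m-1}$, such that every nonzero vector of $\Lambda^W$ has length greater than $10R$.
\end{lemma}

\proof By Lemma~\ref{lem:small} and~\eqref{eq:vol} we can make $\vol(\Lambda^W)$ as large as we wish. Now apply Lemma~\ref{lem:reduce} to $\Lambda^W$.\qed

\section{Geometric constructions}
\label{sec:geo}

We write $B(R)$ for the open Euclidean ball of radius $R$ about the origin. Hamiltonian vector fields are defined by $\iota_{X_H}\omega=-dH$. On $\C\setminus\{0\}$ we use the coordinates $I=\pi|z|^2$ and $\theta=\arg(z)/2\pi\in\R/\Z$, so that $\omega=dI\wedge d\theta$ and $X_I=\partial_\theta$.

On any compact set, a symplectomorphism $\Phi$ of $\C^n$ agrees with a compactly supported Hamiltonian diffeomorphism. Indeed, the maps $t^{-1}(\Phi(tz)-\Phi(0))$ and the connectedness of the affine symplectic group give a symplectic isotopy from the identity to $\Phi$. This isotopy is Hamiltonian, and its Hamiltonian can be cut off. It will therefore suffice to construct symplectomorphisms.

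\paragraph{Sizes of Lagrangians.} The displacement energy $e(X)$ of a subset of a symplectic manifold is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over compactly supported Hamiltonians whose time one map moves $X$ off itself. For a closed Lagrangian $K\subset\C^n$ put
\[ \hbar(K):=\sup_J\ \inf\Big\{\int u^*\omega\ \Big|\ u \mbox{ a nonconstant $J$-holomorphic disk with boundary on } K\Big\},\]
where $J$ runs over compatible almost complex structures that are standard outside a compact set. Both quantities are invariant under compactly supported Hamiltonian diffeomorphisms. We shall use two theorems of Chekanov.

\begin{theorem}[\cite{Ch2}]
\label{thm:energy}
Every closed Lagrangian $K\subset\C^n$ satisfies $\hbar(K)\leq e(K)$.
\end{theorem}

\begin{theorem}[\cite{Ch1}]
\label{thm:class}
Let $A,b,c,b',c'>0$. If $\Z b+\Z c=\Z b'+\Z c'$, then the tori $T(A,A+b,A+c)$ and $T(A,A+b',A+c')$ are Hamiltonian isotopic in $\C^3$.
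\end{theorem}

For the standard complex structure, a holomorphic disk on $T(a)=T(a_1,\dots,a_n)$ has area $\sum k_ja_j$ with integers $k_j\geq0$. On the other hand $T(a)$ can be displaced by displacing its smallest circle. Together with Theorem~\ref{thm:energy} this gives
\begin{equation}
\label{eq:size}
\hbar(T(a))=e(T(a))=\min_j a_j.
\end{equation}

\paragraph{Suspensions.} Let $\varphi_t$, $t\in\R$, be the flow of a time dependent Hamiltonian $H_t$ on a symplectic vector space $W$. Give $\R^k\times\R^k$ the coordinates $(p,s)$ and the form $\sum dp_j\wedge ds_j$. For a vector $\ell\in\R^k$ define
\begin{equation}
\label{eq:susp}
\Sigma(w,p,s):=\big(\varphi_{\ell\cdot s}(w),\ p-h(w,s)\,\ell,\ s\big),\qquad h(w,s):=H_{\ell\cdot s}(\varphi_{\ell\cdot s}(w)).
\end{equation}

\begin{lemma}
\label{lem:susp}
The map $\Sigma$ is a symplectomorphism of $W\times\R^{2k}$.
\end{lemma}

\proof It is a diffeomorphism, since one can solve successively for $s$, $w$ and $p$. Let $F(w,t)=\varphi_t(w)$. For $\xi$ tangent to $W$ we have
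\[ F^*\omega(\partial_t,\xi)=\omega(X_{H_t},d\varphi_t\,\xi)=-d(H_t\circ\varphi_t)(\xi).\]
Hence $F^*\omega=\omega+d(H_t\circ\varphi_t)\wedge dt$. So the first component of $\Sigma$ pulls $\omega$ back to $\omega+dh\wedge d(\ell\cdot s)$. The other two pull $\sum dp_j\wedge ds_j$ back to $\sum dp_j\wedge ds_j-dh\wedge d(\ell\cdot s)$. The extra terms cancel.\qed

\paragraph{Chains of tori.} The following construction is essentially that of Chekanov~\cite{Ch1}, see also~\cite{CS} and~\cite{BS}. We include the proof because we need a single map, supported in a fixed ball, that works for all small values of $b$.

\begin{lemma}
\label{lem:chain}
There are absolute constants $\rho,\gamma>1$ with the following property. For each $A>0$ there is a Hamiltonian $H_t$ on $\C^3$, one-periodic in $t$ and supported in $B(\rho\sqrt A)$, with time one map $\psi$, such that whenever $N\geq1$ is an integer and
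\begin{equation}
\label{eq:range}
0<b\leq A/N,\qquad \gamma A\leq C\leq\gamma A+b,
\end{equation}
the torus $Y=T(A,A+b,C)$ lies in $B(\rho\sqrt A)$ and is disjoint from $\psi(Y),\dots,\psi^N(Y)$.
\end{lemma}

\proof Conjugating by a dilation, we may take $A=1$. The loop
\[ g_\theta=\mathrm{diag}(e^{2\pi i\theta},e^{-2\pi i\theta}),\qquad \theta\in\R/\Z,\]
acts on $\C^2$ with Hamiltonian $I_1-I_2$. Since $SU(2)$ is simply connected, there is a smooth family of based loops $g_{t,\theta}\in SU(2)$, $0\leq t\leq 1$, with $g_{0,\theta}=1$ and $g_{1,\theta}=g_\theta$. For fixed $t$ the loop is generated by quadratic forms $G_{t,\theta}$. Choose $\kappa\geq1$ with $|G_{t,\theta}|\leq\kappa(I_1+I_2)$ for all $t$ and $\theta$. By Lemma~\ref{lem:susp} the maps
\[ \Sigma_t(w,I_3,\theta)=\big(g_{t,\theta}w,\ I_3-G_{t,\theta}(g_{t,\theta}w),\ \theta\big)\]
form a symplectic isotopy of $\C^2\times\R\times\R/\Z$ starting at the identity. It fixes the cylinder $\{w=0\}$ pointwise. This cylinder is a deformation retract, so the closed one-forms generating the isotopy are exact.

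Put $\gamma=3\kappa+1$ and
\[ Q=\{I_1+I_2\leq3,\ \gamma\leq I_3\leq\gamma+1\}.\]
The compact set $\bigcup_t\Sigma_t(Q)$ lies in $\{I_3\geq1\}$. Identify $\{I_3>0\}$ with $\C^2\times(\C\setminus\{0\})$, and multiply the Hamiltonian of $\Sigma_t$ by a function that is compactly supported in this region and equals $1$ near $\bigcup_t\Sigma_t(Q)$. After reparametrizing time, the result vanishes near $t=0,1$ and extends periodically. We obtain a Hamiltonian $H_t$ on $\C^3$ whose time one map $\psi$ agrees with $\Sigma_1$ on $Q$. Choose $\rho$ so that $B(\rho)$ contains $Q$ and the support of $H$.

The map $\Sigma_1$ preserves $I_1$ and $I_2$, and adds $I_2-I_1$ to $I_3$. Under~\eqref{eq:range} the tori $T(1,1+b,C+jb)$ with $0\leq j\leq N-1$ lie in $Q$. By induction
\[ \psi^j(Y)=T(1,1+b,C+jb)\qquad (0\leq j\leq N).\]
These tori are pairwise disjoint.\qed

\section{Separation}
\label{sec:sep}

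In this section we prove the main results. We first move a set off its translates by the lattice $\Lambda_E$, which may be arbitrarily fine. The set stays in a fixed tube around $E$, and this will take care of all other lattice vectors.

\paragraph{Separation along a subspace.} Let $E=\R^k\times\R^k$ with coordinates $(p,s)$ as before, and let
\begin{equation}
\label{eq:model}
\Lambda_E=\{(q,u)\mid q_j\in d_j\Z,\ u_j\in\Z\}
\end{equation}
for some $d_1,\dots,d_k>0$. Every rational lattice, and in particular every lattice in a symplectic plane, takes this form in suitable linear symplectic coordinates. We let $\Lambda_E$ act on $W\times E$ through the second factor.

\begin{lemma}
\label{lem:sep}
For every compact set $Z\subset E$ there is an integer $N$, depending only on $Z$ and $\Lambda_E$, with the following property. Let $\varphi_t$ be the flow of a one-periodic Hamiltonian on $W$, let $\psi=\varphi_1$, and let $Y\subset W$ satisfy
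\begin{equation}
\label{eq:wander}
Y\cap\psi^j(Y)=\emptyset\qquad(1\leq j\leq N).
\end{equation}
Then there is a symplectomorphism $\Phi$ of $W\times E$ such that $\Phi(Y\times Z)$ is $\Lambda_E$-free and is contained in $\big(\bigcup_{t\in\R}\varphi_t(Y)\big)\times E$.
\end{lemma}

\proof For large $\lambda$, the symplectic map $(p,s)\mapsto(p/\lambda,\lambda s)$ takes $Z$ to a set $Z'$ on which $|p_j|<d_j/2$ for all $j$. Choose an integer $m\geq2$ such that $|s_j-s_j'|\leq m-1$ for any two points of $Z'$ and all $j$. Put
\[ \ell=(1,m,\dots,m^{k-1}),\qquad N=m^k-1.\]
If $u\in\Z^k$ is nonzero and $|u_j|\leq m-1$ for all $j$, then
\begin{equation}
\label{eq:digits}
1\leq|\ell\cdot u|\leq N,
\end{equation}
because the last nonzero term of $\ell\cdot u$ is larger in absolute value than the sum of the earlier ones.

Let $\Phi$ be the above rescaling followed by the suspension $\Sigma$ of~\eqref{eq:susp}. Then $\Phi(Y\times Z)=\Sigma(Y\times Z')$, and the stated containment is clear. Suppose that
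\[ \Sigma(w',p',s')=\Sigma(w,p,s)+(0,q,u)\]
for two points of $Y\times Z'$ and some $(q,u)\in\Lambda_E$. The last component gives $s'=s+u$, so $|u_j|\leq m-1$. By periodicity $\varphi_{t+j}=\varphi_t\circ\psi^j$ for all $j\in\Z$. The first component therefore gives
\[ \psi^{\ell\cdot u}(w')=w.\]
Condition~\eqref{eq:wander} also holds with $-j$ in place of $j$, so~\eqref{eq:digits} forces $u=0$. Thus $s'=s$ and $w'=w$. The terms $h(w,s)\ell$ on the two sides now agree, and the middle component gives $p'-p=q$. Since $|p_j'-p_j|<d_j$, we conclude that $q=0$.\qed

\paragraph{Tubes.} Let $\C^n=W\times E$ be a splitting for $\Lambda$ as in Section~\ref{sec:arith}, with $W$ identified with a standard symplectic space. Write $M=\C^n/\Lambda$, and write $\overline X$ for the image in $M$ of a set $X\subset\C^n$.

\begin{lemma}
\label{lem:tube}
Assume that all nonzero vectors of $\Lambda^W$ have length greater than $10R$. Let $X\subset B(R)\times E$ be compact and $\Lambda_E$-free. Then $X$ is $\Lambda$-free, and the displacement energy of $\overline X$ in $M$ satisfies
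\[ e(X)\leq e(\overline X)<\infty.\]
\end{lemma}

\proof If two points of $B(5R)\times E$ differ by $v\in\Lambda$, then the projection of $v$ to $W$ has length less than $10R$. So it vanishes, and $v\in\Lambda_E$. It follows that $X$ is $\Lambda$-free, and that $B(5R)\times(E/\Lambda_E)$ embeds in $M$ as an open set.

A cut-off linear Hamiltonian supported in $B(5R)$ translates $B(R)$ by a vector of length $3R$. Since $E/\Lambda_E$ is compact, its pull-back extends by zero to $M$. The resulting flow displaces $\overline X$.

Finally let $H_t$ be any Hamiltonian on $M$ that displaces $\overline X$, normalized by $\min H_t=0$. Its lift to $\C^n$ displaces $X$. Multiply the lift by a compactly supported function with values in $[0,1]$ that equals $1$ near the trajectory of $X$. The result still displaces $X$, and its oscillation is at most that of $H_t$. Hence $e(X)\leq e(\overline X)$.\qed

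\paragraph{Irrational lattices.} The next statement allows an arbitrary compact set in place of the last $n-3$ circles.

\begin{theorem}
\label{thm:irr}
Let $n\geq4$ and let $\Lambda\subset\C^n$ be irrational. Let $A,b_0,c_0>0$ with $b_0/c_0\notin\Q$, and let $Z\subset\C^{n-3}$ be compact. Then $T(A,A+b_0,A+c_0)\times Z$ is Hamiltonian isotopic to a $\Lambda$-free set $X$ with $e(X)\leq e(\overline X)<\infty$.
\end{theorem}

\proof The order of the choices matters. First take compact sets $Z_1\subset\C^{n-4}$ and $Z_2\subset\C$ with $Z\subset Z_1\times Z_2$, and choose $R$ so that
\[ B(\rho\sqrt A)\times Z_1\subset B(R)\subset\C^{n-1}.\]
Next apply Lemma~\ref{lem:split} with this $R$. After a linear symplectic change of coordinates we have $W=\C^{n-1}$ and $E=\C$, the lattice $\Lambda_E$ has the form~\eqref{eq:model}, and the hypothesis of Lemma~\ref{lem:tube} on $\Lambda^W$ holds. It suffices to treat the product in these coordinates, since the change of coordinates is itself a symplectomorphism. Let $N$ be the integer that Lemma~\ref{lem:sep} assigns to $Z_2$ and $\Lambda_E$.

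The group $\Gamma=\Z b_0+\Z c_0$ is free of rank two and dense in $\R$. Dividing a small positive element of $\Gamma$ by its divisibility, we find a primitive element $b$ with $0<b\leq A/N$. Complete it to a basis $b,c$ of $\Gamma$. After adding a multiple of $b$ to $c$ we have $\gamma A\leq A+c\leq\gamma A+b$, and in particular $c>0$. By Theorem~\ref{thm:class} we may replace $T(A,A+b_0,A+c_0)$ by
\[ Y_0=T(A,A+b,A+c).\]

Regard the Hamiltonian of Lemma~\ref{lem:chain} as a function on $W=\C^3\times\C^{n-4}$ that is independent of the second factor. Its flow preserves $B(\rho\sqrt A)\times Z_1$, and $Y=Y_0\times Z_1$ satisfies~\eqref{eq:wander}. Lemma~\ref{lem:sep} gives a symplectomorphism $\Phi$ such that $\Phi(Y\times Z_2)$ is a $\Lambda_E$-free subset of $B(R)\times E$. Now apply Lemma~\ref{lem:tube} to $X=\Phi(Y_0\times Z)$.\qed

\paragraph{Rational lattices.} Here we take for $E$ the sum of all but the three largest planes of a Frobenius basis.

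\begin{theorem}
\label{thm:rat}
Let $n\geq4$, let $\Lambda\subset\C^n$ be rational of type $(d_1,\dots,d_n)$, and put
\[ A=\frac{(d_{n-2}d_{n-1}d_n)^{1/3}}{401\rho^2}.\]
There is a $\Lambda$-free Lagrangian torus $K$ with $\hbar(K)=e(K)=A\leq e(\overline K)<\infty$.
\end{theorem}

\proof Let $E$ be spanned by the vectors $e_j,f_j$ with $j\leq n-3$. Then $\Lambda_E$ has the form~\eqref{eq:model}, and $\vol(\Lambda^W)=d_{n-2}d_{n-1}d_n$. By Lemma~\ref{lem:reduce} we can identify $W\cong\C^3$ so that nonzero vectors of $\Lambda^W$ have squared length at least
\[ \tfrac14(d_{n-2}d_{n-1}d_n)^{1/3}>100\rho^2A.\]
So Lemma~\ref{lem:tube} applies with $R=\rho\sqrt A$.

Let $Z=T(A,\dots,A)\subset E\cong\C^{n-3}$, and let $N$ be given by Lemma~\ref{lem:sep}. By Lemma~\ref{lem:chain}, the torus $Y=T(A,A+A/N,\gamma A)$ satisfies~\eqref{eq:wander} for a flow that keeps it in $B(R)$. Put $K=\Phi(Y\times Z)$, with $\Phi$ as in Lemma~\ref{lem:sep}. The assertions follow from Lemma~\ref{lem:tube} and~\eqref{eq:size}.\qed

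\paragraph{Conclusion.} The following corollary gathers our results and contains Theorem~\ref{thm:intro}.

\begin{corollary}
\label{coro:main}
Let $n\geq4$, let $\Lambda\subset\C^n$ be a lattice, and let $c=1/(401\rho^2)$.
\begin{itemize}
\item[(i)] Assume that $\Lambda$ is irrational and that the differences $a_i-a_j$ generate a dense subgroup of $\R$. Then $T(a_1,\dots,a_n)$ is Hamiltonian isotopic to a $\Lambda$-free torus $K$. Its image $\overline K\subset\C^n/\Lambda$ is an embedded null-homotopic Lagrangian torus, and
\[ \min_j a_j=\hbar(K)=e(K)\leq e(\overline K)<\infty.\]
In particular $\beta(\Lambda)=\infty$, and the displacement energies of displaceable Lagrangian tori in $\C^n/\Lambda$ are unbounded.
\item[(ii)] If $\Lambda$ is rational of type $(d_1,\dots,d_n)$, then
\[ \beta(\Lambda)\geq c\,(d_{n-2}d_{n-1}d_n)^{1/3}\geq c\,(d_n/d_1)^{1/(3n)}\,\vol(\Lambda)^{1/n}.\]
\item[(iii)] For each $S>0$, the lattices of covolume one with $\beta(\Lambda)\leq S$ form at most finitely many orbits of $Sp(2n,\R)$.
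\end{itemize}
\end{corollary}

\proof (i) Reorder the coordinates so that $a_1$ is smallest. The numbers $a_j-a_1$ generate a dense group, so two of them are positive with irrational ratio. We may assume that these are $a_2-a_1$ and $a_3-a_1$. Apply Theorem~\ref{thm:irr} with $A=a_1$ and $Z=T(a_4,\dots,a_n)$, and use~\eqref{eq:size}. The torus $\overline K$ is embedded because $K$ is $\Lambda$-free, and null-homotopic because its inclusion factors through $\C^n$. The hypothesis on $(a_1,\dots,a_n)$ is invariant under scaling, so $\min_j a_j$ can be arbitrarily large.

(ii) The first inequality is Theorem~\ref{thm:rat}. For the second, note that
\[ \left(\frac{(d_{n-2}d_{n-1}d_n)^{1/3}}{(d_1\cdots d_n)^{1/n}}\right)^{3n}=\prod_{i\leq n-3}\ \prod_{j\geq n-2}\frac{d_j}{d_i}\ \geq\ \frac{d_n}{d_1},\]
since every factor of the product is at least $1$.

(iii) By (i) such a lattice is rational, and by (ii) the integer $d_n/d_1$ is at most $(S/c)^{3n}$. This leaves finitely many possibilities for the integers $d_{j+1}/d_j$. Together with $d_1\cdots d_n=1$ they determine the type.\qed

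\end{document}
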